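\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theo]{Example}
\newtheorem{remark}[theo]{Remark}

\newcommand{\M}{\mathbb M}
\newcommand{\al}{\operatorname{alph}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ind}{\mathrel{I}}

\title{Trace rewriting in linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  \noindent We show that, for every fixed finite weight-reducing rewriting
  system on a free partially commutative monoid, normal forms can be computed in
  linear time on a pointer machine. This solves a problem raised by Diekert in
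  1990, for which Bertol and Diekert had obtained the bound $O(n\log n)$ in the
  case of connected left-hand sides. For this purpose, we represent traces by
  forests of bounded height, on which each step of an arbitrary finite system is
  found and performed in constant worst-case time. Then, we deduce that the word
  problem of a confluent weight-reducing system is solvable on-line in linear
  time. Finally, we prove that this last property fails for multitape Turing
  machines, although it holds there for words: for every $\varepsilon>0$, there
  is a confluent length-reducing trace system for which they need time
  $\Omega(n^{2-\varepsilon})$ on-line.
\end{abstract}

\tableofcontents

\section*{Introduction}

\paragraph*{Trace rewriting}
A \emph{trace} is a word in which certain pairs of letters, said
\emph{independent}, may be swapped when they are adjacent. Traces describe the
executions of a concurrent system, or the circuits drawn on a fixed set of wires,
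without recording an order between events which do not interact. They are also
the natural objects to rewrite when a monoid is presented with commutation
relations, since these relations can then be left unoriented. For instance,
suppose that $a$ and $b$ are independent, and consider the rule $ac\to c$. It
does not apply to the word $abc$, but it does apply to the associated trace:
\[
  abc \;=\; bac \;\to\; bc.
\]
The basic algorithmic task, for a fixed finite set of rules, is to rewrite a
given trace until no rule applies. When the rules decrease the length, or more
generally a weight, an input of length~$n$ admits only $O(n)$ successive steps.
The question is how much it costs to find and to perform them.

\paragraph*{Normal forms of words}
When no letters are independent, the answer was given by Book~\cite{book82}. One
keeps an irreducible prefix of the word on a stack, and the remaining suffix on
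another one. Letters are moved one by one from the second stack to the first.
When a left-hand side appears, it is necessarily at the top of the first stack,
so that it can be removed and the right-hand side pushed on the second stack.
Thus, normal forms are computed in linear time, and so is the solution of the
word problem when the system is confluent.

\paragraph*{Normal forms of traces}
Two difficulties appear with independent letters. First, appending a letter to an
irreducible trace can create a left-hand side whose letters are far from the end
of the trace, and far from each other. Second, a single step can force a
reordering of letters which it does not rewrite. Suppose that $a,a'$ are
independent of $b,b'$, that there are no other independent pairs, and consider
the rule $a'b'\to c$. Then
\begin{equation}
  \label{eq:unshuffle}
  a'(ab)^nb' \;=\; b^n\,a'b'\,a^n \;\to\; b^n\,c\,a^n.
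\end{equation}
The result is represented by only one word, and this word has no factor of length
two in common with the word on the left. Hence, even if words could be cut and
pasted in constant time, simulating this one step on the given word would take
$\Omega(n)$ operations.

\paragraph*{Existing algorithms}
Rewriting on traces was studied by Book and Liu~\cite{bookliu87}, and then by
Diekert, who identified in~\cite{diekert90stacs} two main obstacles to its use:
confluence is undecidable for finite terminating systems, and the known
computation of normal forms is quadratic, instead of linear, in the length of the
derivation. Linear bounds were obtained for the cancellation rules of free
partially commutative groups by Wrathall~\cite{wrathall88}, and under sufficient
conditions on the rules by Diekert~\cite{diekert90stacs,diekert90tcs}. Further
special cases were treated in~\cite{bertol95,bertoldiekert95}. Then, Bertol and
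Diekert~\cite{bertoldiekert96} gave an algorithm in time $O(n\log n)$ for the
weight-reducing systems whose left-hand sides are connected. As far as we know,
the existence of a linear algorithm has remained open, even for this class.

\paragraph*{Outline and results}
In Section~\ref{sec:traces}, we fix the definitions of traces and of their
rewriting systems. We then attach to each trace a finite invariant, its
\emph{profile}, which lists the types of the ways to cut it in two
(Section~\ref{ssec:profiles}). Profiles determine a representation of traces by
\emph{forests} of bounded height, in which independent parts are stored
separately (Section~\ref{ssec:forests}).

In Section~\ref{sec:algo}, we state that forests can be concatenated, and cut
according to a prescribed type, in constant time (Theorems~\ref{thm:concat}
and~\ref{thm:cut}). We deduce our main result: for every finite trace rewriting
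system, after a linear preprocessing, each rewriting step takes constant
worst-case time (Theorem~\ref{thm:main}). No hypothesis is made on the
independence relation or on the rules, and the latter may even be subject to
recognizable conditions on their contexts. In particular, normal forms for
weight-reducing systems are computed in linear time
(Corollary~\ref{coro:linear}).

In Section~\ref{sec:models}, we examine the role of the machine model. Our
algorithm uses pointers, whereas Book's only uses stacks. Both solve the word
problem of a confluent weight-reducing system on-line
(Proposition~\ref{prop:online}). We show that, for traces, stacks and tapes
cannot do this in linear time: for every $k\ge2$, there is a finite confluent
length-reducing system for which every on-line multitape Turing machine needs
time $\Omega(n^{2-1/k})$ (Theorem~\ref{thm:lower}).

\paragraph*{Applications and related works}
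Our result gives a linear algorithm for the word problem of every monoid or group
presented by commutations together with finitely many weight-reducing rules which
are confluent modulo these commutations. It also applies to the simplification of
circuits, over a finite set of gates and a fixed number of wires, by rules which
decrease the number of gates.

Our forests are a variant, for traces, of Simon's factorization
forests~\cite{simon90}, and their organization by two-sided ideals comes from the
proofs of his theorem through Green's relations (see~\cite{bojanczyk09}). Such
factorizations are known to support constant-time queries and constant-delay
enumeration on an input which does not change~\cite{bojanczyk09,kazana13}.
Refining a finite monoid by recording the images of all factorizations is a
classical kind of expansion in semigroup theory~\cite{birgetrhodes84}. The fact
that a cut can only meet a bounded number of consecutive traces with the same
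connected alphabet is familiar from the study of recognizable trace
languages~\cite{ochmanski85,diekertmetivier97}. Finally, our lower bound follows
the counting method of Hennie~\cite{hennie66}.

Several works maintain finite-state information under updates. Ganardi, Jachiet,
Lohrey and Schwentick~\cite{ganardi22} maintain the image of a word in a finite
monoid in constant time when letters are added or removed at both ends. When
letters are changed at arbitrary given positions, constant time is impossible for
some regular languages (see~\cite{amarilli21}). This does not conflict with our
result, since our algorithm chooses by itself where to rewrite.
Korhonen~\cite{korhonen25} maintains monadic second-order properties of graphs of
bounded treewidth, which include the Hasse diagrams of traces over a fixed
alphabet, with a logarithmic amortized cost for each update.

\paragraph*{Notations}
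We write $1$ for the unit of every monoid. Unless stated otherwise, algorithms
run on a deterministic \emph{pointer machine}: the memory consists of records,
each holding a symbol from a finite set and a bounded number of pointers, and a
step reads or writes a field, follows a pointer or creates a record. Such a
machine is simulated with constant overhead by a unit-cost random access machine.
Constants may depend on the alphabet and on the rules, but never on the input.

\section{Traces and their representations}
\label{sec:traces}

This section sets up the objects on which the algorithm works. We start with the
standard facts on traces (Section~\ref{ssec:traces}) and on their rewriting
systems (Section~\ref{ssec:systems}), for which we refer
to~\cite{diekertmetivier97}. We then define profiles and ranks
(Section~\ref{ssec:profiles}), and use them to define forests
(Section~\ref{ssec:forests}).

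\subsection{Traces}
\label{ssec:traces}

\paragraph{Definition}
Let $\Sigma$ be a finite alphabet with $g\ge1$ letters, and $I$ be an irreflexive
symmetric relation on~$\Sigma$. Two letters are \emph{independent} when they are
related by~$I$, and \emph{dependent} otherwise. In particular, every letter is
dependent on itself. The \emph{trace monoid}~$\M$ is the quotient of $\Sigma^*$
by the relations $ab=ba$ for $(a,b)\in I$. A trace $t\in\M$ has a length~$|t|$
and a set of letters~$\al(t)$. We write $u\ind v$ when
$\al(u)\times\al(v)\subseteq I$. When $t=uxv$, we say that $x$ is a \emph{factor}
of~$t$, and that it is a \emph{prefix} if $u=1$ and a \emph{suffix} if $v=1$.

A trace $t\neq1$ is \emph{connected} when $\al(t)$ is connected for the
dependence relation. Every trace is, in a unique way up to the order, a product
of at most~$g$ pairwise independent connected traces, called its
\emph{components}.

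\paragraph{Positions and cuts}
The \emph{positions} of a trace $t=a_1\cdots a_n$ are the indices $1,\ldots,n$,
labelled by the letters, and ordered by the smallest partial order for which $i$
is below~$j$ whenever $i<j$ and $a_i,a_j$ are dependent. Up to isomorphism, this
labelled poset depends only on~$t$ and determines it.

A \emph{cut} of~$t$ is a pair $(u,v)$ such that $t=uv$. Cuts correspond
bijectively to the downward closed sets of positions, $u$ being the trace carried
by the set and $v$ the one carried by its complement. Given a factorization
$t=uxv$, the set of the positions of~$x$ is called an \emph{occurrence} of~$x$.
The occurrences of factors are exactly the \emph{convex} sets, that is, those
which contain every position lying between two of their elements. By intersecting
a downward closed set with each term of a product, one obtains:

\begin{lem}[Levi's lemma]
  \label{lem:levi}
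  A pair $(u,v)$ is a cut of $x_1\cdots x_n$ if and only if there are cuts
  $(u_i,v_i)$ of the $x_i$ such that
  \[
    u=u_1\cdots u_n,\qquad v=v_1\cdots v_n
    \qquad\text{and}\qquad v_i\ind u_j\quad\text{for $i<j$.}
  \]
  In this case, $u_i$ is carried by the positions of~$x_i$ which belong to~$u$.
\end{lem}

\subsection{Rewriting systems}
\label{ssec:systems}

\paragraph{Definition}
A \emph{trace rewriting system}, or simply \emph{system}, is a finite set~$R$ of
rules $\ell\to r$ with $\ell,r\in\M$. It defines the \emph{steps}
$u\ell v\to urv$ for $u,v\in\M$, and we write $\to^*$ for the reflexive
transitive closure of this relation. A trace is \emph{irreducible} when no step
starts from it, and a \emph{normal form} of~$t$ is an irreducible~$t'$ such that
$t\to^*t'$. The system is \emph{weight-reducing} when the letters can be given
positive integer weights so that each rule decreases the total weight, and
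\emph{length-reducing} when the weights can all be taken equal to~$1$.

The system is \emph{confluent} when any two traces reachable from a same trace
can be rewritten to a common one. The \emph{word problem} asks whether two words
are equal in the quotient $\M/R$ of~$\M$ by the relations $\ell=r$. If $R$ is
confluent and weight-reducing, then every trace has a unique normal form, and two
traces are equal in $\M/R$ exactly when their normal forms are equal.

\paragraph{Context conditions}
A subset of~$\M$ is \emph{recognizable} when it is a union of fibers of a
morphism from~$\M$ to a finite monoid. In a system \emph{with context
  conditions}, each rule $\ell\to r$ comes with two recognizable sets $K$
and~$L$, and the step $u\ell v\to urv$ is only allowed when $u\in K$ and
$v\in L$. Ordinary systems are recovered by taking $K=L=\M$.

\subsection{Profiles}
\label{ssec:profiles}

\paragraph{Types}
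A \emph{typing} is a surjective morphism $\varphi\colon\M\to F$ to a finite
monoid such that $\varphi(x)=\varphi(y)$ implies $\al(x)=\al(y)$. For such a
morphism, $\varphi(x)=1$ only holds for $x=1$, and the relation $\alpha\ind\beta$
makes sense for $\alpha,\beta\in F$. We fix a typing for the rest of this
section. The \emph{type} of a cut $(u,v)$ is the pair $(\varphi(u),\varphi(v))$,
and the \emph{profile} of a trace~$t$ is the set
\[
  \psi(t)=\{(\varphi(u),\varphi(v))\mid t=uv\}\subseteq F\times F.
\]
We write $x\equiv y$ when $\psi(x)=\psi(y)$, and $S$ for the finite set of all
profiles. Profiles can be multiplied:

\begin{lem}
  \label{lem:profile}
  There is a structure of monoid on~$S$ for which $\psi\colon\M\to S$ is a
  morphism. Moreover, $\psi(t)$ determines $\varphi(t)$, $\al(t)$ and
  $\min(|t|,2)$. In particular, $\psi$ is itself a typing.
\end{lem}
\begin{proof}
  By Lemma~\ref{lem:levi}, we have
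  \[
    \psi(xy)=\{(\alpha_1\alpha_2,\beta_1\beta_2)\mid
    (\alpha_1,\beta_1)\in\psi(x),\ (\alpha_2,\beta_2)\in\psi(y),\
    \beta_1\ind\alpha_2\},
  \]
  so that $\equiv$ is a congruence. The set $\psi(t)$ is not empty, and
  $\varphi(t)=\alpha\beta$ for each of its elements $(\alpha,\beta)$. This gives
  $\varphi(t)$, thus $\al(t)$, and tells whether $t=1$. Finally, $|t|\ge2$ if and
  only if $\psi(t)$ contains a pair with $\alpha\ne1$ and $\beta\ne1$.
\end{proof}

\paragraph{Ranks}
The \emph{rank} of a trace~$t$ is the number of factors of its profile:
\[
  \rk(t)=\bigl|\{s\in S\mid \psi(t)\in SsS\}\bigr|\le|S|.
\]
By Lemma~\ref{lem:profile}, the empty trace has rank~$1$, the letters have
rank~$2$, and the other traces have rank at least~$3$. The next lemma is a form
of the stability of finite monoids, of which we include the short proof.

\begin{lem}
  \label{lem:rank}
  If $x$ is a factor of~$y$, then $\rk(x)\le\rk(y)$. If moreover
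  $\rk(x)=\rk(y)$, then
  \begin{enumerate}[label=(\alph*),ref=(\alph*)]
  \item\label{rank:alph} $\al(x)=\al(y)$,
  \item\label{rank:prefix} when $x$ is a prefix of~$y$, there is $c\in\M$ such
    that $x\equiv yc$,
  \item\label{rank:suffix} when $x$ is a suffix of~$y$, there is $c\in\M$ such
    that $x\equiv cy$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Every factor of $\psi(x)$ in~$S$ is a factor of $\psi(y)$, which gives the
  inequality. If the ranks are equal, then so are the two sets of factors, and
  $x\equiv pyq$ for some $p,q\in\M$. Thus $\al(y)\subseteq\al(x)$, which
  proves~\ref{rank:alph}. Suppose that $y=xw$. From $x\equiv px(wq)$, we get
  $x\equiv p^nx(wq)^n$ for every $n\ge1$. Since $S$ is finite, we can choose~$n$
  so that $(wq)^{2n}\equiv(wq)^n$. Then
  \[
    x\equiv p^nx(wq)^{2n}\equiv x(wq)^n=y\,q(wq)^{n-1},
  \]
  which proves~\ref{rank:prefix}. The proof of~\ref{rank:suffix} is symmetric.
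\end{proof}

\subsection{Forests}
\label{ssec:forests}

\paragraph{Definition}
We define forests and trees by mutual induction. A \emph{forest} for a trace is a
family consisting of one tree for each of its components. In particular, the
forest for~$1$ is empty. A \emph{tree} for a letter is a leaf labelled by this
letter. A \emph{tree} for a connected trace~$t$ with $|t|\ge2$ is a node holding
the profile $\psi(t)$ and a list of forests for nonempty traces $y_1,\ldots,y_m$,
called its \emph{entries}, such that
\begin{enumerate}[label=(F\arabic*),ref=(F\arabic*)]
\item\label{f:prod} $t=y_1\cdots y_m$;
\item\label{f:small} $\rk(y_i)<\rk(t)$ for $1\le i\le m$;
\item\label{f:pair} $\rk(y_iy_{i+1})=\rk(t)$ for $1\le i<m$.
\end{enumerate}
Conditions~\ref{f:prod} and~\ref{f:small} imply that $m\ge2$ and that the height
of a tree is at most~$|S|$. Condition~\ref{f:pair} says that no two consecutive
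entries could be merged.

\begin{example}
  Suppose that $a\ind b$, and let $\varphi$ be the typing~$\al$. The traces $a^n$
  for $n\ge2$ all have the same profile, and their rank is~$3$. Thus, a forest
  for $(ab)^n$ consists of two trees, the first with $n$ entries~$a$ and the
  second with $n$ entries~$b$. The two parts which had to be separated
  in~\eqref{eq:unshuffle} are already stored apart.
\end{example}

\paragraph{Storage}
A forest is stored as a record with at most~$g$ pointers. The list of a node is
doubly linked, with pointers to its two ends, and entries have no pointer to
their parent. So, one can join two lists, or detach an entry at an end of a list,
in constant time. The profile of the trace represented by a forest is the product
of the profiles of its trees. Hence this profile, and with it the alphabet and
the rank, are available in constant time.

Since every node has at least two nonempty entries, a forest for~$t$ occupies
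$O(|t|+1)$ records. By reading its leaves in a depth-first traversal, one obtains
a word representing~$t$ in time $O(|t|+1)$.

\section{The linear-time algorithm}
\label{sec:algo}

We now show how to rewrite the traces represented by forests. A step will consist
of two cuts, which isolate a left-hand side, followed by concatenations. The
point is that we never have to ask for a cut at a given place: any cut of the
right type will do, and one of them can always be reached through the ends of the
lists.

In Section~\ref{ssec:operations}, we state the properties of the two operations,
which are proved in the appendices. In Section~\ref{ssec:steps}, we choose a
typing adapted to a given system and perform one step. In Section~\ref{ssec:nf},
we conclude for normal forms and for the word problem.

\subsection{Concatenating and cutting forests}
\label{ssec:operations}

Let $\varphi$ be a typing. The operations below consume the forests that they
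receive, and their running times are bounded by constants which only depend on
$\M$ and~$\varphi$.

\begin{theo}
  \label{thm:concat}
  Given forests for two traces $x$ and~$y$, one can compute a forest for~$xy$ in
  constant time.
\end{theo}
\begin{proof}
  This is the object of Appendix~\ref{sec:details-concat}.
\end{proof}

\noindent In particular, a forest for the trace of a word of length $n\ge1$ is
obtained in time $O(n)$, by concatenating its letters. The second operation goes
in the opposite direction:

\begin{theo}
  \label{thm:cut}
  Given a forest for a trace~$t$ and a pair $(\alpha,\beta)\in\psi(t)$, one can
  compute in constant time forests for two traces $u$ and~$v$ such that
  \[
    t=uv,\qquad\varphi(u)=\alpha\qquad\text{and}\qquad\varphi(v)=\beta.
  \]
\end{theo}
\begin{proof}
  This is the object of Appendix~\ref{sec:details-cut}.
\end{proof}

\subsection{Rewriting steps}
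\label{ssec:steps}

Let $R$ be a system, possibly with context conditions. We say that a typing
\emph{recognizes} a subset of~$\M$ when this subset is a union of its fibers. We
first check that a single typing recognizes everything we need:

\begin{lem}
  \label{lem:adapted}
  There is a typing $\varphi$ which recognizes the sets $K$, $\{\ell\}$, $L$ and
  $\ell L$ for every rule $\ell\to r$ of~$R$ with context conditions $K,L$.
\end{lem}
\begin{proof}
  Let $\lambda$ be a bound on the lengths of the left-hand sides. The traces
  longer than~$\lambda$ form an ideal, and collapsing it to one element gives a
  finite quotient of~$\M$ in which each $\{\ell\}$ is a fiber. Consider the
  product of this quotient map, of the morphism $\al$ to $(2^\Sigma,\cup)$, and
  of morphisms to finite monoids recognizing the context conditions. Restricting
  its codomain to its image, we get a typing~$\varphi_0$ which recognizes the
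  sets $K$, $\{\ell\}$ and~$L$.

  Let $\varphi$ be the map which sends a trace to its profile with respect
  to~$\varphi_0$. By Lemma~\ref{lem:profile}, it is a typing which recognizes
  the sets recognized by~$\varphi_0$. Moreover, $w\in\ell L$ if and only if $w$
  has a cut whose type for~$\varphi_0$ lies in
  $\{\varphi_0(\ell)\}\times\varphi_0(L)$, and this only depends on~$\varphi(w)$.
\end{proof}

\noindent Taking profiles and forests with respect to this typing, we obtain:

\begin{prop}
  \label{prop:step}
  Given a forest for a trace~$t$, one can decide in constant time whether $t$ is
  irreducible and, if it is not, compute in constant time a forest for a
  trace~$t'$ such that $t\to t'$.
\end{prop}
\begin{proof}
  A rule $\ell\to r$ with context conditions $K,L$ applies to~$t$ if and only if
  $\psi(t)$ contains a pair $(\alpha,\beta)$ with $\alpha\in\varphi(K)$ and
  $\beta\in\varphi(\ell L)$. This is tested in constant time for each of the
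  finitely many rules. Suppose that a rule and a pair have been found. By
  Theorem~\ref{thm:cut}, we get forests for traces $u,w$ with $t=uw$,
  $\varphi(u)=\alpha$ and $\varphi(w)=\beta$, so that $u\in K$ and $w\in\ell L$.
  Thus, $\psi(w)$ contains a pair $(\varphi(\ell),\gamma)$ with
  $\gamma\in\varphi(L)$. Since $\varphi$ recognizes $\{\ell\}$ and~$L$, a second
  use of Theorem~\ref{thm:cut} gives forests for~$\ell$ and for a trace $v\in L$
  such that $w=\ell v$. We discard the first one. Finally, $|r|+1$ uses of
  Theorem~\ref{thm:concat} give a forest for $t'=urv$.
\end{proof}

\begin{remark}
  The proof allows choosing the rule among all those which apply. In particular,
  a fixed order of priority on the rules can be enforced within the same bound.
\end{remark}

\subsection{Normal forms and the word problem}
\label{ssec:nf}

Iterating the above step gives our main result:

\begin{theo}
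  \label{thm:main}
  Let $R$ be a finite rewriting system on a trace monoid, possibly with context
  conditions. There is a pointer machine which, given a word of length $n\ge1$,
  spends time $O(n)$ on preprocessing and then rewrites the associated trace, in
  constant worst-case time per step, for as long as it is reducible. If the
  derivation ends after $\delta$ steps, then the machine outputs a word
  representing a normal form of the input, in total time $O(n+\delta)$.
\end{theo}
\begin{proof}
  Take the typing of Lemma~\ref{lem:adapted}, build a forest for the input with
  Theorem~\ref{thm:concat}, and apply Proposition~\ref{prop:step} repeatedly. A
  step increases the length by at most a constant, so that the last trace has
  length $O(n+\delta)$. It is written out by a traversal of its forest.
\end{proof}

\begin{coro}
  \label{coro:linear}
  For every finite weight-reducing trace rewriting system~$R$, a normal form of a
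  given trace can be computed in linear time. If $R$ is moreover confluent, then
  the word problem of $\M/R$ is solvable in linear time.
\end{coro}
\begin{proof}
  The number of steps is at most the weight of the input, which is $O(n)$. For
  the word problem, we compute the two normal forms and compare them. By the
  projection lemma~\cite{diekertmetivier97}, two words represent the same trace
  if and only if they have the same projection on $\{a,b\}^*$ for all dependent
  letters $a,b$, equal or not. This is checked in linear time.
\end{proof}

\begin{remark}
  The finite monoids used above can be computed from $\Sigma$, $I$ and~$R$, the
  context conditions being given by morphisms. So the machine is obtained
  effectively. However, $S$ results from two successive power set constructions,
  and the bounds of the appendices are exponential in~$|S|$. We make no claim
  about the efficiency of the algorithm in practice.
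\end{remark}

\section{Comparing machine models}
\label{sec:models}

Book's algorithm runs on a Turing machine, and it knows the normal form of each
prefix of the input before it reads the next letter. In this section, we show
that a linear algorithm for traces can have the second property, but cannot in
general have both. The reason is that a trace can store an array of any fixed
dimension, whose elements are reached in few rewriting steps.

We first define the on-line word problem and solve it with pointers
(Section~\ref{ssec:online}). Then, we introduce confluent systems which look up
the elements of an array (Section~\ref{ssec:arrays}), and we derive from them a
lower bound for Turing machines (Section~\ref{ssec:lower}).

\subsection{On-line computations}
\label{ssec:online}

Let $R$ be a system and $z\in\M$ be a fixed trace. A machine solves the
\emph{on-line word problem} of $(R,z)$ when it receives the letters of a word one
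at a time and, after each letter and before receiving the next one, tells whether
the word received so far is equal to~$z$ in $\M/R$. Its running time $T(n)$ is
the largest number of steps needed to give the first $n$ answers.

\begin{prop}
  \label{prop:online}
  If $R$ is confluent and weight-reducing, then the on-line word problem of
  $(R,z)$ is solved by a pointer machine in time $O(n)$.
\end{prop}
\begin{proof}
  We can suppose that $z$ is irreducible and, by taking $\lambda\ge|z|$ in the
  proof of Lemma~\ref{lem:adapted}, that $\varphi$ recognizes~$\{z\}$. We
  maintain a forest for the normal form of the word received. Each new letter is
  concatenated to it, and Proposition~\ref{prop:step} is applied until the trace
  is irreducible. The answer is then read on the profile. The total number of
  rewriting steps is bounded by the weight of the word received.
\end{proof}

\noindent When $I=\emptyset$, Book's algorithm achieves the same bound on a
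multitape Turing machine.

\subsection{Encoding arrays}
\label{ssec:arrays}

\paragraph{The systems}
Let $k\ge2$. We define an alphabet~$\Sigma_k$ in which each letter occupies some
of the \emph{wires} $0,\ldots,k$:
\begin{itemize}
\item the \emph{bits} $b_0,b_1$ occupy the wire~$1$,
\item for $2\le i\le k$, the \emph{separator} $a_i$ occupies the wires $i-1$
  and~$i$,
\item for $1\le i\le k$, the \emph{head} $h_i$ occupies the wires $0$ and~$i$,
\item the \emph{instructions} $f,d,c_0,c_1$ occupy the wire~$0$,
\item the letter $z$ occupies all the wires.
\end{itemize}
Two letters are independent when they share no wire. By the projection lemma, a
trace is determined by the $k+1$ words that it induces on the wires. The
system~$R_k$ has the following rules, where $2\le i\le k$, $e\in\{0,1\}$ and
$x\in\Sigma_k$:
\begin{align}
  a_i\,f\,h_i&\to h_i\,a_i, & b_e\,f\,h_1&\to h_1\,b_e, \label{r:move}\\
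  a_i\,d\,h_i&\to h_{i-1}\,a_i, \label{r:down}\\
  b_e\,c_e\,h_1&\to b_e, & b_e\,c_{1-e}\,h_1&\to z, \label{r:check}\\
  x\,z&\to z, & z\,x&\to z. \label{r:zero}
\end{align}
Thus, the instruction $f$ moves a head to the left, $d$ sends it to the previous
wire, and $c_e$ checks that the bit next to it is~$b_e$. The system is
length-reducing, and its left-hand sides are connected. Moreover:

\begin{lem}
  \label{lem:confluent}
  The system $R_k$ is confluent.
\end{lem}
\begin{proof}
  By Newman's lemma, it is enough to join two steps $t\to t_1$ and $t\to t_2$.
  By~\eqref{r:zero}, every trace containing~$z$ rewrites to~$z$. If $t$
  contains~$z$, then so do $t_1$ and~$t_2$, and we are done. So suppose that the
  steps use rules $\ell_1\to r_1$ and $\ell_2\to r_2$
  among~\eqref{r:move}--\eqref{r:check}, at occurrences $X_1$ and~$X_2$. Each
  $X_j$ contains exactly one position~$\tau_j$ labelled by a head, which is its
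  greatest element.

  Note that, when $r_j\ne z$, the trace $t_j$ only depends on~$X_j$, and not on
  the factorization $t=u\ell_jv$ with this occurrence. Indeed, on a wire occupied
  by~$\ell_j$, the projections of $u$ and~$v$ are determined by~$X_j$. The other
  wires are not occupied by~$r_j$ either, so that $t_j$ and~$t$ agree on them.

  Suppose first that $\tau_1=\tau_2$. By convexity, both occurrences consist of
  this position and of the positions just before it on its two wires. So
  $X_1=X_2$ and the two rules are the same. Then, either $t_1=t_2$ or both traces
  contain~$z$.

  Otherwise, since both heads occupy the wire~$0$, we can suppose that $\tau_1$
  is strictly below~$\tau_2$. Let $D$ be the set of the positions below or equal
  to~$\tau_1$. By convexity, $X_1$ is upward closed in~$D$. Moreover, $X_2$ is
  disjoint from~$D$: if it met~$D$, it would contain~$\tau_1$ by convexity, and
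  would have two heads. Hence, there is a factorization $t=u\ell_1v\ell_2w$ with
  occurrences $X_1$ and~$X_2$. Let $t'=ur_1vr_2w$. By the above remark, we have
  $t_j\to t'$ when $r_j\ne z$. If $r_j=z$ for some~$j$, then $t_j$ and~$t'$
  contain~$z$, and it follows that both $t_1$ and~$t_2$ rewrite to~$z$.
\end{proof}

\paragraph{Arrays and queries}
Let $m\ge2$. For $1\le i\le k$, an \emph{$i$-array} is a function
$\theta\colon\{0,\ldots,m-1\}^i\to\{0,1\}$. When $i\ge2$, we write $\theta_j$ for
the $(i{-}1)$-array obtained by setting the last argument to~$j$. We encode
$\theta$ by the word
\[
  W(\theta)=
  \begin{cases}
    b_{\theta(m-1)}\cdots b_{\theta(1)}\,b_{\theta(0)} & \text{if $i=1$,}\\
    W(\theta_{m-1})\,a_i\cdots W(\theta_1)\,a_i\,W(\theta_0)\,a_i
    & \text{if $i\ge2$,}
  \end{cases}
\]
whose length is $m^i+\cdots+m\le2m^i$. An \emph{$i$-query} is a word
\[
  Q=c_e\;f^{j_1}\;d\,f^{j_2}\cdots d\,f^{j_i}\;h_i
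\]
with $e\in\{0,1\}$ and $0\le j_1,\ldots,j_i<m$. Its length is at most $im+1$. It
is \emph{correct} for~$\theta$ when $\theta(j_1,\ldots,j_i)=e$. The system tests
a query, and leaves the array unchanged when the test succeeds:

\begin{lem}
  \label{lem:query}
  Given an $i$-array $\theta$ and an $i$-query~$Q$, we have
  $W(\theta)\,Q\to^*W(\theta)$ if $Q$ is correct for~$\theta$, and
  $W(\theta)\,Q\to^*z$ otherwise.
\end{lem}
\begin{proof}
  We use an induction on~$i$, together with the fact that instructions commute
  with bits and separators. When $i=1$, after $j_1$ uses of~\eqref{r:move}, the
  trace is the one obtained from $W(\theta)$ by inserting $c_eh_1$ just after the
  bit of index~$j_1$. We conclude with~\eqref{r:check} and~\eqref{r:zero}.

  Suppose that $i\ge2$. Write $j=j_i$ and $Q=E\,d\,f^jh_i$, and decompose
  $W(\theta)=U\,W(\theta_j)\,a_i\,V$, where $V$ consists of the last $j$ blocks
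  $W(\theta_l)\,a_i$. The words $W(\theta_l)$ only occupy the wires
  $1,\ldots,i-1$, so that they commute with~$h_i$. Thus, each use
  of~\eqref{r:move} makes the head cross one block, and
  \[
    W(\theta)\,Q\;\to^*\;U\,W(\theta_j)\,E\;a_i\,d\,h_i\;V
    \;\to\;U\,\bigl(W(\theta_j)\,E\,h_{i-1}\bigr)\,a_i\,V.
  \]
  The word $Eh_{i-1}$ is an $(i{-}1)$-query, which is correct for~$\theta_j$ if
  and only if $Q$ is correct for~$\theta$. We conclude with the induction
  hypothesis and~\eqref{r:zero}.
\end{proof}

\subsection{Absence of fast on-line Turing machines}
\label{ssec:lower}

We consider deterministic Turing machines with finitely many one-dimensional work
tapes, each with one head. They include the machines with finitely many stacks.
An array has $m^k$ bits, which such a machine cannot all keep near its heads, and
this gives the announced bound:

\begin{theo}
  \label{thm:lower}
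  Let $k\ge2$. Every multitape Turing machine which solves the on-line word
  problem of $(R_k,z)$ has running time $\Omega(n^{2-1/k})$.
\end{theo}
\begin{proof}
  Given $s\ge1$, call \emph{$s$-window} of a configuration the data of the state
  and of the contents of the cells at distance at most~$s$ from each head. The
  next $s$ steps only depend on the $s$-window and on the letters to come. There
  is an integer $\kappa\ge1$ such that, for every $s\ge1$, the number of
  $s$-windows is at most $2^{\kappa s}$. Let $m$ be large, $N=m^k$ and
  $s=\lfloor(N-1)/\kappa\rfloor$, so that there are fewer than $2^N$ windows.

  A \emph{history} of a $k$-array $\theta$ is a word $H=W(\theta)\,Q_1\cdots Q_p$
  where $p\ge0$ and the $Q_i$ are $k$-queries correct for~$\theta$. The traces
  $W(\theta)$ and~$z$ are irreducible and distinct. So, by
  Lemmas~\ref{lem:confluent} and~\ref{lem:query}, given a $k$-query~$Q$, the word
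  $HQ$ is equal to~$z$ in the quotient if and only if $Q$ is not correct
  for~$\theta$. We say that $H$ is \emph{fast} when, for every correct query~$Q$,
  the machine gives its answer for~$HQ$ at most $s$ steps after its answer
  for~$H$.

  Suppose that each of the $2^N$ arrays has a fast history. Then, two distinct
  arrays $\theta,\theta'$ have fast histories $H,H'$ whose answers leave the
  machine with the same $s$-window. Let $Q$ be a query which is correct
  for~$\theta$ and not for~$\theta'$. After~$H$, the machine reads~$Q$ and
  answers that $HQ$ is not equal to~$z$ within $s$ steps. So it gives the same
  answer for $H'Q$, which is wrong.

  Hence, some array $\theta$ has no fast history. Starting from $W(\theta)$, we
  can then append $p=\lfloor N/(km+1)\rfloor$ correct queries, each of which
  takes more than $s$ steps. The resulting word has length at most~$3N$, so that
  \[
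    T(3N)\ge ps=\Omega(N^2/m)=\Omega(N^{2-1/k}).
  \]
  Since $T$ is nondecreasing and $(m+1)^k/m^k$ is bounded, the same estimate
  holds for all large~$n$.
\end{proof}

\begin{remark}
  The proof relies on the answers being given on-line. It gives no lower bound
  for Turing machines which read their whole input before answering.
\end{remark}

\appendix

\section{Details on the concatenation theorem}
\label{sec:details-concat}

We prove here Theorem~\ref{thm:concat}. When the product is connected, we join
two lists and repair the junction, which requires at most one concatenation of
smaller rank. The general case is then handled one component at a time.

\subsection{Connected products}

\begin{lem}
  \label{lem:concat-connected}
  Let $x,y$ be nonempty traces such that $t=xy$ is connected. From forests for
  $x$ and~$y$, one can compute a tree for~$t$ with a constant number of
  elementary operations and at most one concatenation of forests for traces
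  $p,q$ such that $\rk(pq)<\rk(t)$.
\end{lem}
\begin{proof}
  We first compute $\psi(t)=\psi(x)\psi(y)$ and associate a list $\Lambda_x$
  to~$x$. If $\rk(x)<\rk(t)$, then $\Lambda_x$ has the forest for~$x$ as its only
  entry. Otherwise, $\rk(x)=\rk(t)\ge3$, so that $x$ is not a letter, and $x$ is
  connected by Lemma~\ref{lem:rank}\ref{rank:alph}. Its forest is thus a single
  tree, and we take for $\Lambda_x$ the list of its root. In both cases, the
  entries of $\Lambda_x$ have product~$x$ and rank less than $\rk(t)$, and the
  product of two consecutive ones has rank $\rk(t)$. We define $\Lambda_y$ in the
  same way.

  Let $p$ be the last entry of $\Lambda_x$ and $q$ be the first entry
  of~$\Lambda_y$. The list obtained by joining $\Lambda_x$ and $\Lambda_y$
  satisfies \ref{f:prod} and~\ref{f:small} for~$t$, and it satisfies~\ref{f:pair}
  except possibly at the pair $(p,q)$. We compute $\rk(pq)$ from $\psi(p)\psi(q)$.
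  If it is equal to $\rk(t)$, we are done.

  Otherwise, $\rk(pq)<\rk(t)$, and we replace the two entries $p,q$ by their
  concatenation. Conditions \ref{f:prod} and~\ref{f:small} still hold. If the new
  entry has a left neighbour~$p'$, then $p',p$ were consecutive in~$\Lambda_x$,
  so that, by Lemma~\ref{lem:rank},
  \[
    \rk(t)=\rk(p'p)\le\rk(p'pq)\le\rk(t).
  \]
  The same argument applies to a right neighbour. Hence \ref{f:pair} holds, and
  the list, together with $\psi(t)$, is a tree for~$t$.
\end{proof}

\subsection{Proof of the concatenation theorem}

\begin{proof}[Proof of Theorem~\ref{thm:concat}]
  We define the procedure by recursion on $\rk(xy)$. Let $A$ range over the
  connected components of $\al(xy)$ for the dependence relation. Write $x_A$ for
  the product of the components of~$x$ whose alphabet is included in~$A$, and
  define $y_A$ likewise. Forests for these traces are obtained in constant time
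  by distributing the trees of the two given forests. Letters from different
  sets~$A$ are independent and $\al(x_Ay_A)=A$, so that the traces $x_Ay_A$ are
  the components of~$xy$.

  If $x_A$ or $y_A$ is empty, we already have a tree for $x_Ay_A$. Otherwise, we
  use Lemma~\ref{lem:concat-connected}, which makes at most one recursive call,
  on a product of rank less than $\rk(x_Ay_A)\le\rk(xy)$. The resulting trees
  form a forest for~$xy$. Each call performs a constant number of operations and
  at most~$g$ recursive calls, and the depth of the recursion is at most~$|S|$.
  So the total time is bounded by a constant.
\end{proof}

\section{Details on the cutting theorem}
\label{sec:details-cut}

We prove here Theorem~\ref{thm:cut}. A long list can only be accessed through its
ends. So, we first show that entries can be detached from the ends while keeping
the profile up to date (Section~\ref{ssec:detach}), and then that every type of
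cut can be realized without cutting the middle of the list
(Section~\ref{ssec:relocate}). The theorem follows by a recursion on the rank
(Section~\ref{ssec:cut-proof}).

\subsection{Detaching entries}
\label{ssec:detach}

In this subsection and the next one, we consider a tree for a connected
trace~$t$, with entries $y_1,\ldots,y_m$.

\begin{lem}
  \label{lem:sublist}
  For $1\le i<j\le m$, the trace $y_i\cdots y_j$ has the same rank and the same
  alphabet as~$t$. In particular, it is connected, and the list $y_i,\ldots,y_j$
  satisfies \ref{f:prod}, \ref{f:small} and~\ref{f:pair} for it.
\end{lem}
\begin{proof}
  This trace has $y_iy_{i+1}$ as a factor and is a factor of~$t$. We conclude
  with \ref{f:pair} and Lemma~\ref{lem:rank}.
\end{proof}

\noindent To make a tree from a sublist, we also need its profile, which must be
found without going through the entries:

\begin{lem}
  \label{lem:detach}
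  If $m\ge3$, then the tree can be turned, in constant time, into a forest
  for~$y_1$ and a tree with entries $y_2,\ldots,y_m$. Symmetrically, the last
  entry can be detached in constant time.
\end{lem}
\begin{proof}
  By Lemma~\ref{lem:sublist}, we only have to compute $\psi(y_2\cdots y_m)$. The
  trace $y_2y_3$ is a suffix of $y_1y_2y_3$ with the same rank. So, by
  Lemma~\ref{lem:rank}\ref{rank:suffix}, there is $s\in S$ such that
  \[
    s\,\psi(y_1y_2y_3)=\psi(y_2y_3).
  \]
  Such an~$s$ is found in constant time from the profiles of the first three
  entries. Multiplying on the right by $\psi(y_4\cdots y_m)$, we get
  $\psi(y_2\cdots y_m)=s\,\psi(t)$.
\end{proof}

\subsection{Moving cuts to the ends}
\label{ssec:relocate}

Recall that $g$ is the number of letters of~$\Sigma$. The following property is
the reason for defining ranks from~$\psi$ instead of~$\varphi$, and for using
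lists only for connected traces.

\begin{lem}
  \label{lem:relocate}
  Suppose that $m\ge2g+4$, and let $\mu=y_3\cdots y_{m-2g}$. For every
  $(\alpha,\beta)\in\psi(t)$, there is a cut of~$t$ of type $(\alpha,\beta)$ for
  which the positions of~$\mu$ are all on the same side.
\end{lem}
\begin{proof}
  Let $p=y_1y_2$, and group the last $2g$ entries two by two into traces
  $q_1,\ldots,q_g$, so that
  \[
    t=pw\qquad\text{with}\qquad w=\mu\,q_1\cdots q_g.
  \]
  By Lemma~\ref{lem:sublist}, $p$ and the $q_j$ have rank $\rk(t)$ and alphabet
  $A=\al(t)$. Let $(u,v)$ be a cut of type $(\alpha,\beta)$. If all the positions
  of~$\mu$ belong to~$u$, there is nothing to do. So suppose that one of them,
  say~$\pi_0$, belongs to~$v$.

  \medskip\noindent\emph{Step 1: $q_g$ is a suffix of~$v$.} Let $\pi$ be a
  position of~$q_g$. Since $A$ is connected and has at most~$g$ elements, there
  is a sequence $a_0,\ldots,a_g$ in~$A$, possibly with repetitions, which goes
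  from the label of~$\pi_0$ to the label of~$\pi$ and in which consecutive
  letters are dependent. For $0<j<g$, choose a position~$\pi_j$ of~$q_j$ labelled
  by~$a_j$. Then $\pi_0,\pi_1,\ldots,\pi_{g-1},\pi$ is an increasing chain. The
  positions of~$v$ form an upward closed set, so that $\pi$ belongs to~$v$. Thus,
  $v$ contains all the positions of~$q_g$, and since these also form an upward
  closed set, we have $v=v'q_g$ for some $v'\in\M$.

  \medskip\noindent\emph{Step 2: the same type is realized by a cut inside~$p$.}
  By Lemma~\ref{lem:rank}, applied to the prefix~$p$ and to the suffix~$q_g$
  of~$t$, there are $c,c'\in\M$ such that
  \[
    p\equiv tc\qquad\text{and}\qquad q_g\equiv c't.
  \]
  We have $tcw\equiv pw=t$, hence
  \[
    q_g\,cw\equiv c'\,tcw\equiv c't\equiv q_g
  \]
  and, by Step~1, $vcw\equiv v$. Now, $(u,vc)$ is a cut of~$tc$, and $tc$ has the
  same profile as~$p$. So there is a cut $(u_1,v_1)$ of~$p$ such that
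  $\varphi(u_1)=\varphi(u)$ and $\varphi(v_1)=\varphi(vc)$. The pair
  $(u_1,v_1w)$ is then a cut of~$t$ with
  \[
    \varphi(u_1)=\alpha\qquad\text{and}\qquad
    \varphi(v_1w)=\varphi(vcw)=\varphi(v)=\beta,
  \]
  and all the positions of~$\mu$ are on its right side.
\end{proof}

\subsection{Proof of the cutting theorem}
\label{ssec:cut-proof}

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
  We say that a pair $(\alpha,\beta)$ is \emph{trivial} when $\alpha=1$ or
  $\beta=1$. A trivial pair of $\psi(t)$ is the type of $(1,t)$ or of $(t,1)$,
  and we return at once the given forest together with the empty one. For the
  other pairs, we have $|t|\ge2$, and we proceed by recursion on $\rk(t)$.

  We first obtain, in constant time, forests for traces $x_1,\ldots,x_n$ such
  that $t=x_1\cdots x_n$ and $n\le2g+3$, by distinguishing three cases:
  \begin{enumerate}[label=(\roman*),ref=(\roman*)]
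  \item if $t$ is not connected, the $x_i$ are its components;
  \item if $t$ is connected and its tree has $m\le2g+3$ entries, the $x_i$ are
    these entries;
  \item\label{case:long} if $t$ is connected and its tree has $m\ge2g+4$ entries,
    we detach the first two and the last~$2g$ with Lemma~\ref{lem:detach}, and
    the $x_i$ are $y_1,y_2,\mu,y_{m-2g+1},\ldots,y_m$, with $\mu$ as in
    Lemma~\ref{lem:relocate}.
  \end{enumerate}
  The last two cases are told apart by visiting at most $2g+4$ entries. Every
  $x_i$ has rank less than $\rk(t)$, except for $x_3=\mu$ in
  case~\ref{case:long}. This follows from Lemma~\ref{lem:rank}\ref{rank:alph} in
  the first case, and from~\ref{f:small} in the other ones.

  Next, we look for pairs $(\alpha_i,\beta_i)\in\psi(x_i)$ such that
  \[
    \alpha_1\cdots\alpha_n=\alpha,\qquad\beta_1\cdots\beta_n=\beta,
    \qquad\beta_i\ind\alpha_j\quad\text{for $i<j$,}
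  \]
  and such that $(\alpha_3,\beta_3)$ is trivial in case~\ref{case:long}. They
  exist by Lemma~\ref{lem:levi}, applied to any cut of type $(\alpha,\beta)$ in
  the first two cases, and to the cut given by Lemma~\ref{lem:relocate} in the
  last one. Since $n$ is bounded and $F$ is finite, an exhaustive search finds
  such pairs in constant time.

  We then apply the procedure to each $x_i$ and $(\alpha_i,\beta_i)$. Each of
  these calls either has a trivial pair or concerns a trace of smaller rank. It
  returns forests for traces $u_i,v_i$ with $x_i=u_iv_i$, $\varphi(u_i)=\alpha_i$
  and $\varphi(v_i)=\beta_i$. Since $\varphi$ determines the alphabets, we have
  $v_i\ind u_j$ for $i<j$. So, by Lemma~\ref{lem:levi}, the traces
  \[
    u=u_1\cdots u_n\qquad\text{and}\qquad v=v_1\cdots v_n
  \]
  form a cut of~$t$, whose type is $(\alpha,\beta)$. Forests for them are
  obtained with $2(n-1)$ uses of Theorem~\ref{thm:concat}.

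  Each call takes constant time apart from at most $2g+3$ recursive calls, and
  the depth of the recursion is at most $|S|+1$. Hence, the whole procedure runs
  in constant time.
\end{proof}

\end{document}
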